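\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Completing Partial Spreads and Embedding\\ Triple Systems in Planes of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evans asked in 1960 whether every finite partial plane embeds in a finite projective plane, and how small that plane can be. Conant, Freitag, Mubayi and Terry recently proved existence, using planes of even order that are doubly exponential in the number $n$ of points. In this paper, the order is made singly exponential for all partial Steiner triple systems and, more generally, whenever no point is on three lines of size at least four. These structures embed in a translation plane of order $q^2$ for every odd prime power $q\geq 2^{n^4/4}$. The main step is a completion theorem: for odd $q\geq L^42^{L^2}$, any $L$ pairwise skew lines of $PG(3,q)$ belong to a spread. Hence every partial spread of $PG(3,q)$, $q$ odd, can be completed over all sufficiently large extension fields. The proof uses two-term elements and a twist, which resemble those in the space-time codes of Srinath and Rajan. The minimum order for arbitrary partial planes is not determined.
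\end{abstract}

\begin{IEEEkeywords}
Character sum, norm, partial plane, partial spread, Steiner triple system, translation plane.
\end{IEEEkeywords}

\begin{table*}
\centering
\begin{tabular}{|l|l|l|l|}\hline
Structure to be embedded & Reference & Host & Order of the host\\ \hline\hline
Any finite partial plane & \cite{hall}, \cite{kalhoff} & Projective plane & Not bounded; may be infinite\\ \hline
Any finite partial plane & \cite{MW} & Translation net & Finite, but the host is not a plane\\ \hline
Any partial plane on $n$ points & \cite{CFMT} & Semifield plane & A power of $2$, at most $2^{3^{n^2-1}}$\\ \hline\hline
Admissible partial plane on $n$ points & Theorem \ref{thm_embed} & Translation plane & $q^2$, for every odd $q\geq 2^{n^4/4}$\\ \hline
Steiner triple system on $n$ points & Section \ref{sec_sts} & Translation plane & Odd, at most $2^{(1/18+o(1))n^4}$\\ \hline
Partial spread of size $L$ in $PG(3,q)$ & Theorem \ref{thm_complete} & Spread of the same space & $q^2$, for every odd $q\geq L^42^{L^2}$\\ \hline
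\end{tabular}
\caption{Known embedding results and those of this paper.}
\label{tab1}
\end{table*}

\section{Introduction and Background}
A partial plane is a system of points and lines in which two lines share at most one point. Hall \cite{hall} showed that it can always be extended to a projective plane, which may be infinite. Evans \cite{evans}, Welsh \cite{welsh} and Erd\H{o}s \cite{erdos} asked whether a finite partial plane has a finite extension, and Evans also asked for the least possible order. Kalhoff \cite{kalhoff} obtained embeddings in possibly infinite semifield planes. Moorhouse and Williford \cite{MW} obtained embeddings in finite translation nets. Such a net comes from a partial spread, so the obstacle in their approach is the completion of a partial spread to a spread.

The existence question was answered in December 2026 by Conant, Freitag, Mubayi and Terry \cite{CFMT}. They use the semifields of Kantor and Williams \cite{KW}, with one cubic field extension for every incidence. The resulting order is a power of two, bounded by $2^{3^{n^2-1}}$ for $n$ points, and they single out the minimum order as a remaining problem. Their construction is doubly exponential even when every line has three points. It also depends on the additivity of squaring, so it yields no plane of odd order.

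Our method has a parallel in space-time coding. Building on \cite{markin} and \cite{unger}, Srinath and Rajan \cite{SR} restrict attention to the two-term elements $A_0+\mathbf{i}A_1$ of a twisted algebra. For such elements, invertibility is a condition on a norm, and a single twisting element taken from outside the centre makes the condition hold throughout the code. Our argument in $PG(3,q)$ has a similar shape. The lines of a partial spread are written as two-term elements, the obstruction to completion becomes a list of norm equations, and one twisting element makes all these equations insoluble at once.

\subsection{Contributions and paper organization}
The results are as follows (see also Table \ref{tab1}).
\begin{enumerate}
\item Any $L$ pairwise skew lines of $PG(3,q)$ lie in a spread if $q$ is odd and $q\geq L^42^{L^2}$. No general position is assumed. This settles, for odd $q$, the completion problem for partial spreads of $PG(3,q)$ over extension fields.
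\item Every partial Steiner triple system, and every partial plane that is admissible in the sense of Definition \ref{def_adm}, embeds in a plane of singly exponential order. The plane can have any odd characteristic, and its order can be the square of a prime.
\item Every translation plane defined by a spread of $PG(3,q)$, $q$ odd, is a subplane of a subregular plane of order $q^{2s}$ for all large $s$. Any two such planes of equal characteristic lie in a common finite plane.
\end{enumerate}
These results fall short of a full answer to Evans's question on the order. For arbitrary partial planes, the bound of \cite{CFMT} is not improved.

Section \ref{sec_def} fixes the definitions. Section \ref{sec_frame} develops the completion theorem, and Section \ref{sec_con} applies it to embeddings. Section \ref{sec_comp} compares the outcome with earlier work, and Section \ref{sec_disc} lists what remains open. The longer proofs are in the appendices.

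\subsection*{Notation}
\begin{itemize}
\item $q$ is an odd prime power, $F=\F_q$, $K=\F_{q^2}$, and $\overline F$ is an algebraic closure of $F$.
\item $\sigma$ is the map $x\mapsto\bar x=x^q$ of $K$, and $N(x)=x\bar x$.
\item $\chi$ is the quadratic character of $F$, with $\chi(0)=0$.
\item $L$ is the size of a partial spread, and $k=\binom{L}{2}$.
\end{itemize}

\section{Setting and Definitions}\label{sec_def}
\begin{definition}
({\it Partial plane}) A partial plane consists of a finite set of points and a set of subsets, called lines, any two of which have at most one common point. It is a {\it linear space} if every line has at least two points and any two points are on a line. An {\it embedding} in a plane maps points to points and lines to lines, injectively, preserving both incidence and non-incidence.
\end{definition}

\begin{definition}\label{def_adm}
({\it Admissible partial plane}) A line is {\it long} if it has at least four points, and {\it short} otherwise. A partial plane is admissible if each point is on at most two long lines.
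\end{definition}

Partial Steiner triple systems have no long lines and are therefore admissible.

\begin{definition}
({\it Spread}) A partial spread of $F^4$ is a set of two-dimensional subspaces that pairwise meet in $0$, i.e., a set of pairwise skew lines of $PG(3,q)$. It is a spread if its members cover $F^4$.
\end{definition}

The cosets of the members of a spread are the lines of an affine plane of order $q^2$ with point set $F^4$ \cite{andre}. This is a {\it translation plane}, and it extends to a projective plane of the same order. The one-dimensional $K$-subspaces of $K^2$ form a {\it regular} spread. A spread obtained from a regular one by replacing pairwise disjoint reguli with their opposite reguli is {\it subregular} \cite{bruck}, and so is its plane.

\subsection{Two-term elements}
The maps $1$ and $\sigma$ are linearly independent over $K$. Hence every $F$-linear map $M:K\to K$ is, in exactly one way, a two-term element
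\begin{equation*}
M=b+a\sigma:\ x\mapsto bx+a\bar x,\qquad a,b\in K.
\end{equation*}
Its graph is denoted by $[M]=\{(x,Mx):x\in K\}$, and we put $[\infty]=\{0\}\times K$. The two-dimensional $F$-subspaces of $K^2$ that meet $[\infty]$ in $0$ are precisely the graphs. Moreover, $[M]\cap[M']=0$ if and only if $M-M'$ is invertible.

\begin{lemma}\label{lem_norm}
The map $b+a\sigma$ is invertible if and only if $N(a)\neq N(b)$.
\end{lemma}
\begin{IEEEproof}
After scalars are extended to $K$, the map acts on the coordinates $(x,\bar x)$ by the matrix
\begin{equation}\label{eq_mat}
\begin{bmatrix} b & a\\ \bar a & \bar b\end{bmatrix},
\end{equation}
whose determinant is $N(b)-N(a)$.
\end{IEEEproof}

\subsection{Character sums}
We need the following case of Weil's bound \cite[Theorem 5.41]{LN}. If $f\in F[t]$ has degree $d\geq1$ and $d$ distinct roots in $\overline F$, then
\begin{equation}\label{eq_weil}
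\Big|\sum_{t\in F}\chi(f(t))\Big|\leq(d-1)\sqrt q.
\end{equation}
We also use the fact that a nonzero polynomial over $F$ of total degree less than $q$, in any number of variables, is nonzero at some point with coordinates in $F$.

\section{Mathematical Framework}\label{sec_frame}
Consider a partial spread $[M_1],\ldots,[M_L]$ with $M_i=b_i+a_i\sigma$. For a {\it twisting element} $c\in K$, define
\begin{equation*}
r_i(c)=N(a_i-c),\qquad C_i(c)=\{m\in K:N(m-b_i)=r_i(c)\}.
\end{equation*}
We call $C_i(c)$ the {\it circle} of $M_i$. It records which members of the twisted regular spread $\{[\infty]\}\cup\{[m+c\sigma]:m\in K\}$ have to be given up in order to make room for $[M_i]$.

\begin{lemma}\label{lem_spread}
If the circles $C_1(c),\ldots,C_L(c)$ are pairwise disjoint, then the subspaces
\begin{enumerate}
\item $[\infty]$,
\item $[m+c\sigma]$, where $m$ lies on none of the circles,
\item $[b_i+(a+c)\sigma]$, where $1\leq i\leq L$ and $N(a)=r_i(c)$,
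\end{enumerate}
form a subregular spread that contains $[M_1],\ldots,[M_L]$.
\end{lemma}
\begin{IEEEproof}
A nonzero vector $(0,y)$ lies only in $[\infty]$. Let $x\neq0$ and put $m=(y-c\bar x)/x$. Then $(x,y)\in[m'+c\sigma]$ only for $m'=m$. Also, $(x,y)\in[b_i+(a+c)\sigma]$ only for $a=(m-b_i)x/\bar x$, and this $a$ has norm $N(m-b_i)$. Thus $(x,y)$ lies in exactly one subspace of the $i$th family in 3) if $m\in C_i(c)$, and in none otherwise. As the circles are disjoint, every nonzero vector is covered exactly once.

When $r_i(c)\neq0$, the $i$th family is the opposite of the regulus $\{[m+c\sigma]:m\in C_i(c)\}$. When $r_i(c)=0$, it is a single member of the regular spread. Finally, $a=a_i-c$ gives $[M_i]$.
\end{IEEEproof}

The two norm equations that define $C_i(c)\cap C_j(c)$ are governed by one discriminant. For $i<j$, put
\begin{align}
D_{ij}&=N(b_j-b_i),\nonumber\\
\Delta_{ij}(c)&=\big(D_{ij}+r_i(c)-r_j(c)\big)^2-4D_{ij}\,r_i(c)\in F.\label{eq_delta}
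\end{align}

\begin{lemma}\label{lem_disjoint}
If $\chi(\Delta_{ij}(c))=1$, then $C_i(c)\cap C_j(c)=\emptyset$.
\end{lemma}
\begin{IEEEproof}
Suppose that $m$ is on both circles, and let $z=(m-b_i)(\bar b_j-\bar b_i)$. Then $z\bar z=D_{ij}r_i(c)$. Expanding the equation $N\big((m-b_i)-(b_j-b_i)\big)=r_j(c)$ gives $z+\bar z=D_{ij}+r_i(c)-r_j(c)$. Hence $\Delta_{ij}(c)=(z-\bar z)^2$. Since $\sigma$ negates $z-\bar z$, this element is either zero or outside $F$. So $\Delta_{ij}(c)$ is zero or a nonsquare in $F$.
\end{IEEEproof}

\begin{example}
Let $q=7$ and $K=F(\iota)$ with $\iota^2=-1$. Take $M_1=\sigma$ and $M_2=2+2\sigma$, whose difference is invertible. Without a twist, $\Delta_{12}(0)=6$ is a nonsquare, and the circles meet at $2\pm2\iota$. With $c=\iota$, we have $r_1=2$, $r_2=5$ and $\Delta_{12}(\iota)=4$, so the circles are disjoint.
\end{example}

It remains to make all $k$ discriminants nonzero squares with the same $c$. Regard $K$ as the affine plane $F^2$. The quadratic terms cancel in $r_i-r_j$, so $\Delta_{ij}$ is a polynomial over $F$ of degree at most two in the coordinates of $c$. The next lemma shows that the skewness of the given lines is what keeps these polynomials nondegenerate.

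\begin{lemma}\label{lem_conic}
Suppose that $a_1,\ldots,a_L$ are distinct and that $b_1,\ldots,b_L$ are distinct. Then the projective closures of the curves $\Delta_{ij}=0$, $i<j$, are $k$ distinct nonsingular conics over $\overline F$.
\end{lemma}

Lemma \ref{lem_conic} is proved in Appendix \ref{app_conic}. Its hypothesis can be arranged by a change of coordinates, and \eqref{eq_weil} then supplies the twist.

\begin{theorem}\label{thm_complete}
Let $q$ be odd and $q\geq L^42^{L^2}$. Every partial spread of $F^4$ with $L$ members is contained in a subregular spread of $F^4$.
\end{theorem}

Theorem \ref{thm_complete} is proved in Appendix \ref{app_complete}. Skew lines remain skew when the field is enlarged, so the size restriction can always be met by taking the twist from an extension field.

\begin{corollary}\label{cor_ext}
Let $\mathcal P$ be any partial spread of $PG(3,q)$, $q$ odd, with $L$ members. Then $\mathcal P$ is contained in a subregular spread of $PG(3,q^s)$ for every $s$ with $q^s\geq L^42^{L^2}$.
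\end{corollary}

\subsection{Special case: equal centres}
If all $b_i$ are equal, then $\Delta_{ij}=(r_i-r_j)^2$, and the circles are disjoint as soon as the norms $r_i$ differ. Lemma \ref{lem_spread} then gives the spreads of Andr\'e \cite{andre}. This case reaches only lines in special position. Theorem \ref{thm_complete} works in the opposite situation, where all centres are different.

\subsection{The technique of \cite{SR}}
The matrix \eqref{eq_mat} is the smallest instance of the cyclic two-term matrices of \cite[Theorem 2]{SR}, and Lemma \ref{lem_norm} is the corresponding norm criterion. In \cite{SR}, the twist enters the multiplication of the algebra and rules out one norm equation. Here it is added to the slopes of the regular spread, as the term $c\sigma$ from outside the field $K$, and it rules out $k$ pairs of norm equations. Lemma \ref{lem_norm} itself is classical, and no result of \cite{SR} is assumed in our proofs.

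\subsection{The technique of \cite{ostrom} and \cite{bruck}}
Replacing a regulus with its opposite is Ostrom's derivation \cite{ostrom}. The replacement of several disjoint reguli, and their description by circles, are due to Bruck \cite{bruck}. Lemmas \ref{lem_spread} and \ref{lem_disjoint} restate this classical material in the form we need. Prescribing many quadratic characters by means of \eqref{eq_weil} is also a standard device; see Graham and Spencer \cite{GS}. The new step is to keep the lines fixed, vary the regular spread, and prove that the resulting conditions are independent.

\section{Plane Construction}\label{sec_con}
\subsection{General design procedure}
A partial plane is embedded in three steps.
\begin{enumerate}
\item Join all unjoined pairs of points by two-point lines, and set aside the lines with at most one point.
\item Place the points in $F^4$ so that each line lies in a coset of a two-dimensional subspace, with these subspaces forming a partial spread.
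\item Complete the partial spread by Theorem \ref{thm_complete}.
\end{enumerate}
The second step follows the idea of the net embedding in \cite{MW}. For admissible structures, it can be carried out in dimension four.

\begin{proposition}\label{prop_real}
Let $\Gamma$ be an admissible linear space with $n\geq3$ points, and let $q>5n^4$. There are distinct vectors $v_P\in F^4$, one for each point $P$, and two-dimensional subspaces $U_\ell$, one for each line $\ell$, such that
\begin{enumerate}
\item $v_P-v_Q\in U_\ell$ whenever $P,Q\in\ell$,
\item $U_\ell\cap U_{\ell'}=0$ whenever $\ell\neq\ell'$.
\end{enumerate}
\end{proposition}

Proposition \ref{prop_real} is proved in Appendix \ref{app_real}.

\begin{theorem}\label{thm_embed}
Every admissible partial plane with $n\geq3$ points embeds in a translation plane of order $q^2$, for every odd prime power $q\geq2^{n^4/4}$. In particular, it embeds in a projective plane of order at most $9\cdot2^{n^4/2}$.
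\end{theorem}
\begin{IEEEproof}
Step 1) creates no long line. It therefore gives an admissible linear space, with $L\leq\binom n2$ lines. For $n\geq3$, we have $2^{n^4/4}>5n^4$ and
\begin{equation*}
\frac{n^4}{4}-L^2\geq\frac{n^2(2n-1)}{4}\geq4\log_2L.
\end{equation*}
So Proposition \ref{prop_real} and Theorem \ref{thm_complete} both apply. Let $\mathcal S$ be a spread containing all the $U_\ell$. Map $P$ to $v_P$, and map $\ell$ to $v_P+U_\ell$ for any $P\in\ell$. Both maps are injective, and incidence is preserved.

Suppose that $R\notin\ell$ and $P\in\ell$, and let $\ell'$ join $P$ and $R$. Then $v_R-v_P$ is a nonzero vector of $U_{\ell'}$, so it is not in $U_\ell$. Non-incidence is thus preserved too.

Choose a member $U$ of $\mathcal S$ other than the $U_\ell$. It contains none of the nonzero differences $v_P-v_Q$. A one-point line $\{P\}$ can therefore be mapped to $v_P+U$. An empty line can be mapped to a coset of $U$ that contains no $v_P$, which exists as $n<q^2$. For the last assertion, let $q$ be the least power of $3$ that is at least $2^{n^4/4}$.
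\end{IEEEproof}

\subsection{Steiner triple systems}\label{sec_sts}
A Steiner triple system with $n\geq7$ points is already a linear space, and it has $L=n(n-1)/6\geq n$ lines. The proof of Theorem \ref{thm_embed} then needs only $q\geq L^42^{L^2}$, since this implies $q>5n^4$. Taking $q$ to be a power of $3$ gives a plane of order at most
\begin{equation*}
9L^84^{L^2}=2^{(1/18+o(1))n^4}.
\end{equation*}
Taking $q$ prime shows that the system embeds in a plane of order $p^2$ for every sufficiently large prime $p$.

\subsection{Latin squares}
A Latin square of order $v$ defines a partial plane whose $3v$ points are its rows, columns and symbols. Each of these three classes is a line, and each cell is a line with three points. No point is on two long lines, so Theorem \ref{thm_embed} applies. In particular, the multiplication table of any finite group is realized by collinear triples on three lines of a plane of order $p^2$, for every sufficiently large prime $p$.

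\subsection{Planes inside planes}
Corollary \ref{cor_ext} may be applied to a full spread, whose lines no longer cover the space once the field is enlarged.

\begin{corollary}\label{cor_sub}
Let $\Pi$ be the translation plane of a spread of $\F_q^4$, $q$ odd.
\begin{enumerate}
\item For every sufficiently large $s$, the plane $\Pi$ is a subplane of a subregular plane of order $q^{2s}$.
\item If $\Pi'$ is a second such plane of the same characteristic, then some finite subregular plane contains copies of both $\Pi$ and $\Pi'$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For 1), apply Corollary \ref{cor_ext} with $L=q^2+1$. The points of $\F_q^4$, together with the lines joining them, form a copy of $\Pi$.

For 2), extend both spreads to a common field $F'$. For a member $U$ of the first and a member $U'$ of the second, the condition $gU\cap U'=0$ is the nonvanishing of a nonzero polynomial in the entries of $g$. If $F'$ is large enough, one $g\in GL_4(F')$ satisfies all these conditions. The subspaces $gU$ and $U'$ together form a partial spread, and Corollary \ref{cor_ext} completes it.
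\end{IEEEproof}

\section{Comparison with Existing Embeddings}\label{sec_comp}
For a linear space with $n$ points and $I$ incidences, the plane of \cite[Theorem 3.1]{CFMT} has order $2^{3^{n+I-1}}$. A Steiner triple system has $I=n(n-1)/2$. The logarithm of the order is thus exponential in $n^2$ in \cite{CFMT}, against $O(n^4)$ in Section \ref{sec_sts}.

The difference comes from the way incidences are imposed. In \cite{CFMT}, each incidence adds a level to a tower of fields. Here all lines are inserted into one regular spread, and each pair of lines costs only a constant factor in $q$. Our planes also exist for every large odd $q$. We know of no earlier proof that an arbitrary Steiner triple system lies in a finite plane of odd order. On the other hand, \cite{CFMT} places no restriction on long lines.

Earlier results on specific hosts are of a different kind. Nation and Seffrood \cite{NS} examine which members of a list of small configurations embed in the Hall plane of order $9$. Caliskan and Moorhouse \cite{CM} exhibit a partial plane that embeds in no ordinary Hughes plane. As for spreads, any three skew lines are well known to lie in a regular spread. We know of no earlier completion theorem in $PG(3,q)$ for an arbitrarily large number of lines in arbitrary position.

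\section{Discussion}\label{sec_disc}
Writing lines as two-term elements reduced the completion of a partial spread of $PG(3,q)$ to the choice of one twist. This gave completions over all large extension fields of odd characteristic, and planes of singly exponential order for all admissible partial planes.

Three questions remain. First, an arbitrary partial plane leads to a partial spread in higher dimension \cite{MW}. The circles are then replaced with hypersurfaces, and Lemma \ref{lem_disjoint} has no evident analogue. We do not know whether singly exponential order, or odd order, can be achieved in general. Second, we have no exponential lower bound, so triple systems might embed in planes of polynomial order. Third, Theorem \ref{thm_complete} covers only about $\sqrt{\log_2q}$ lines and only odd $q$. It would be useful to know the true threshold.

\appendices

\section{Proof of Lemma \ref{lem_conic}}\label{app_conic}
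Choose $\omega\in K\setminus F$ and write $c=c_1+c_2\omega$. Over $\overline F$, the linear forms $\xi=c_1+c_2\omega$ and $\eta=c_1+c_2\bar\omega$ are coordinates, and
\begin{equation*}
r_i=(\xi-a_i)(\eta-\bar a_i).
\end{equation*}
Fix $i<j$ and put
\begin{gather*}
X=\xi-a_i,\quad Y=\eta-\bar a_i,\quad \alpha=a_j-a_i,\\
D=D_{ij},\quad E=D-N(\alpha).
\end{gather*}
The hypothesis gives $\alpha\neq0$ and $D\neq0$. Since $M_j-M_i$ is invertible, Lemma \ref{lem_norm} gives $E\neq0$. We have $r_i=XY$ and $r_j=(X-\alpha)(Y-\bar\alpha)$, so \eqref{eq_delta} becomes
\begin{equation}\label{eq_conic}
\Delta_{ij}=(E+\bar\alpha X+\alpha Y)^2-4DXY.
\end{equation}
Homogenize with a variable $W$. The three linear forms $EW+\bar\alpha X+\alpha Y$, $X$ and $Y$ are independent because $E\neq0$. As $4D\neq0$, the conic is nonsingular.

Now view \eqref{eq_conic} as a quadratic in $\eta$. Its leading coefficient is $\alpha^2\neq0$, and its discriminant is
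\begin{align*}
&\big(2\alpha(E+\bar\alpha X)-4DX\big)^2-4\alpha^2(E+\bar\alpha X)^2\\
&\qquad=16DX\big(DX-\alpha E-N(\alpha)X\big)\\
&\qquad=16DE\,(\xi-a_i)(\xi-a_j).
\end{align*}
Multiplying $\Delta_{ij}$ by a nonzero constant does not change the roots of this discriminant. Hence the conic determines the set $\{a_i,a_j\}$, and therefore the pair $\{i,j\}$. This proves that the $k$ conics are distinct.

\section{Proof of Theorem \ref{thm_complete}}\label{app_complete}
A single line lies in a regular spread, so let $L\geq2$. The assumption $q\geq L^42^{L^2}$ implies
\begin{equation}\label{eq_size}
q>L,\qquad q>2k^2+2k,\qquad \sqrt q\geq 2k\,2^k.
\end{equation}

{\bf 1)} {\it Choice of coordinates}: The space $PG(3,q)$ has $(q^2+1)(q^2+q+1)$ lines, and $q(q+1)^2+1$ of them meet a given line. Since $L\leq q-1$, some line is skew to all the given ones. Identify $F^4$ with $K^2$ so that this line is $[\infty]$. The given lines become graphs $[M_i]$.

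For $w\in K$ with $N(w)\neq1$, the map $1+w\sigma$ is invertible by Lemma \ref{lem_norm}. Changing the first coordinate by this map replaces each $M_i$ with $M_i(1+w\sigma)$. If $M_j-M_i=\beta+\alpha\sigma$, the new difference is
\begin{equation*}
(\beta+\alpha\bar w)+(\alpha+\beta w)\sigma.
\end{equation*}
As $(\alpha,\beta)\neq(0,0)$, each of the two coefficients vanishes for at most one $w$. So at most $2k+q+1<q^2$ values of $w$ are unsuitable. We may therefore assume that the $a_i$ are distinct and that the $b_i$ are distinct. Lemma \ref{lem_conic} now applies.

{\bf 2)} {\it Restriction to a line}: The $k$ conics have at most $2kq<q^2$ points in the affine plane $K\cong F^2$. Choose $c_0\in K$ on none of them. Among the $q+1$ affine lines through $c_0$ that are defined over $F$, discard those with one of the following properties over $\overline F$.
\begin{itemize}
\item The line is tangent to one of the conics. There are at most $2k$ such lines, because $q$ is odd.
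\item Its point at infinity is on one of the conics. There are at most $2k$ such lines.
\item It passes through a common point of two conics. By B\'ezout's theorem, there are at most $4\binom k2$ such lines.
\end{itemize}
At most $2k^2+2k$ lines are discarded, so by \eqref{eq_size} a line $\{c_0+tu:t\in F\}$ remains. Denote the $k$ polynomials $\Delta_{ij}(c_0+tu)\in F[t]$ by $f_1,\ldots,f_k$. Each has degree two, and their $2k$ roots in $\overline F$ are all distinct.

{\bf 3)} {\it Choice of the twist}: Consider
\begin{equation*}
\Sigma=\sum_{t\in F}\ \prod_{h=1}^k\big(1+\chi(f_h(t))\big).
\end{equation*}
Expand the product. The empty subset of $\{1,\ldots,k\}$ contributes $q$. For a nonempty subset $S$, the polynomial $\prod_{h\in S}f_h$ has degree $2|S|$ and distinct roots. Hence \eqref{eq_weil} gives
\begin{equation*}
\Sigma\geq q-\sqrt q\sum_{S}2|S|=q-k2^k\sqrt q.
\end{equation*}

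Let $G$ be the number of $t$ with $\chi(f_h(t))=1$ for all $h$. Each of these contributes $2^k$ to $\Sigma$. Each of the at most $2k$ roots in $F$ contributes at most $2^{k-1}$, and all other $t$ contribute $0$. Thus $\Sigma\leq2^kG+k2^k$, and \eqref{eq_size} yields
\begin{equation*}
G\geq2^{-k}q-k\sqrt q-k\geq k(\sqrt q-1)>0.
\end{equation*}
For a $t$ counted by $G$, put $c=c_0+tu$. The circles $C_i(c)$ are pairwise disjoint by Lemma \ref{lem_disjoint}, and Lemma \ref{lem_spread} gives the required spread.

\section{Proof of Proposition \ref{prop_real}}\label{app_real}
Call every long line a {\it carrier} of its points. Add auxiliary carriers, each containing just one point, until every point has exactly two carriers. This is possible because $\Gamma$ is admissible. Two points share at most one carrier, and a carrier contains at most one point of any short line.

To each carrier $\kappa$, attach a $2\times2$ matrix $\mathbf M_\kappa$ and a column $\mathbf c_\kappa$ of length two, all with indeterminate entries. They define an affine plane $\{(\mathbf x,\mathbf M_\kappa\mathbf x+\mathbf c_\kappa)\}$ in four-space. If $P$ has carriers $\kappa$ and $\kappa'$, let $v_P=(\mathbf x_P,\mathbf y_P)$ be the intersection of their planes. Its coordinates are polynomials of degree at most three, divided by
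\begin{equation*}
\delta_P=\det(\mathbf M_\kappa-\mathbf M_{\kappa'}).
\end{equation*}

Assign two vectors to each line $\ell$, and let $U_\ell$ be their span.
\begin{itemize}
\item For a long line, take the two columns of the $4\times2$ matrix formed by the identity above $\mathbf M_\ell$.
\item For $\ell=\{P,Q,R\}$, take $v_Q-v_P$ and $v_R-v_P$.
\item For $\ell=\{P,Q\}$, take $v_Q-v_P$ and a new vector $w_\ell$ of indeterminates.
\end{itemize}
Property 1) of the proposition holds by construction. It suffices to specialize the indeterminates in $F$ so that none of the following vanishes:
\begin{enumerate}
\item[(a)] $\delta_P$, for each point $P$;
\item[(b)] the first coordinate of $v_P-v_Q$, for each pair of points;
\item[(c)] the determinant of the four vectors assigned to $\ell$ and $\ell'$, for each pair of lines.
\end{enumerate}
Indeed, (b) makes the $v_P$ distinct, and (c) gives both $\dim U_\ell=2$ and property 2). If there is only one line, it is long or has three points. In the latter case, choose any three affinely independent vectors instead.

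We first check that each expression is a nonzero rational function. This is clear for (a), and for (c) when both lines are long. For the other cases, we use the following observation over $\overline F$.

Let $\mathcal Y$ be a set of points with at most two on any carrier. Prescribe vectors $v_P$, $P\in\mathcal Y$, such that the $\mathbf x_P$ are distinct and no three are collinear. The parameter values for which each carrier passes through its prescribed vectors form a nonempty affine space. We claim that $\delta_P$, for $P\in\mathcal Y$, is not identically zero on this space. Let $\kappa$ and $\kappa'$ be the carriers of $P$. The matrix $\mathbf M_\kappa$ is constrained at most on one vector $\mathbf x_Q-\mathbf x_P$, and $\mathbf M_{\kappa'}$ at most on one vector $\mathbf x_R-\mathbf x_P$. If both constraints occur, then $Q\neq R$, so these two vectors are independent. In every case, $\mathbf M_\kappa-\mathbf M_{\kappa'}$ can be any matrix, which proves the claim. Since an affine space over $\overline F$ is irreducible, all these $\delta_P$ can be made nonzero together. The prescribed vectors are then the actual intersection points.

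For (b), apply the observation to $\mathcal Y=\{P,Q\}$. For (c) with two short lines, apply it to $\mathcal Y=\ell\cup\ell'$. The lines share at most one point, so the four assigned vectors are independent for a generic choice of the $v_P$ and of any vectors $w_\ell$, $w_{\ell'}$ that occur.

For (c) with $\ell$ short and $\ell'$ long, each carrier contains at most one point of $\ell$. We may therefore fix all the matrices first, with every $\delta_P\neq0$. The vectors $v_P$, $P\in\ell$, can then be prescribed freely through the $\mathbf c_\kappa$. In particular, $U_\ell$ can be made a complement of $U_{\ell'}$.

Finally, clear denominators. A difference $v_P-v_Q$ has a numerator of degree at most five, so each expression in (a)--(c) has a numerator of degree at most $20$. With $L\leq\binom n2$ lines, the number of expressions is at most
\begin{equation*}
n+\binom n2+\binom L2\leq\frac{n^4}{4}.
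\end{equation*}
The product of the numerators is thus a nonzero polynomial over $F$ of degree at most $5n^4<q$. It is nonzero at some point with coordinates in $F$, and this point is the required specialization.

\end{document}
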